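\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\bmat}{\left[ \begin{matrix}}
\newcommand{\emat}{\end{matrix} \right]}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Ordinary vectors and limits of Galois representations]{Ordinary vectors and limits of Galois representations of Saito-Kurokawa type}
\author{Claude}
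\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Berger and Klosin: if certain $L$-values do not vanish, then a weight 2 limit of irreducible, crystalline, Siegel-ordinary Galois representations with reduction $1\oplus\rho\oplus\chi$ is not of Saito-Kurokawa type. We take the limit along the lattices generated by the ordinary vectors. The resulting representation has no one-dimensional quotient, and this yields a non-zero Selmer class in characteristic zero. The argument uses no rigid analytic family, no continuation of crystalline periods and no self-duality.
\end{abstract}

\maketitle

\section{Introduction}

The Paramodular Conjecture of Brumer and Kramer \cite{BrK14} relates abelian surfaces over $\bfQ$ to Siegel modular forms of weight 2. For surfaces with a rational point of order $p$, Berger and Klosin \cite{BK20} approach it through congruences with Saito-Kurokawa lifts. The residual representation then has the shape $1\oplus\rho\oplus\chi$, where $\rho$ is two-dimensional and $\chi$ is the mod $p$ cyclotomic character. Congruences of this kind are available in high weight (see e.g.\ \cite{Bro07}), so one would like to reach weight 2 by a $p$-adic limit. For that purpose the limit $\sigma_2$ of the irreducible representations $\sigma_k$ has to stay irreducible.

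The main result of \cite{BK21} (Theorem 3.3 there, Theorem \ref{main} below) says that under a non-vanishing hypothesis on $L$-values $\sigma_2$ is not the sum of two characters and a two-dimensional representation $\tilde\rho$. The proof given there first determines the characters, using Sen weights and the continuation of crystalline periods in a refined family. It then finds a non-split residual extension by a theorem of Bella\"iche \cite{Bel03} and lifts it modulo growing powers of $p$ by a theorem of Urban \cite{Urb99}. There are four possibilities for this extension, and a local analysis shows that each leads to Selmer classes of unbounded order.

Two observations replace these steps. The first is that the two middle Hodge-Tate weights of $\sigma_k$ differ by one. Fontaine-Laffaille theory therefore applies to the middle block of $\sigma_k$ at $p$, however large $k$ is, and determines the trace of $\sigma_k$ on inertia. It follows that the two characters can only be $1$ and the cyclotomic character $\epsilon$.

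The second concerns the choice of lattice. Siegel-ordinarity provides an eigenvector $v_k$ for the decomposition group $D_p$, and we use the lattice generated by $v_k$. In the limit we get a representation generated by a $D_p$-eigenvector $v$ whose character is neither $1$ nor $\epsilon$. Such a representation has no quotient $1$ or $\epsilon$, so it surjects onto a non-split extension of $\tilde\rho$ by a character. The same vector $v$ shows that $\tilde\rho$ is ordinary and that the extension satisfies the Selmer condition at $p$. The only technical point is that the coefficient fields of the $\sigma_k$ may have unbounded degree, which we handle by taking a generalized limit.

As in \cite{BK21}, the contradiction comes from the modularity of $\tilde\rho$ and from Kato's divisibility in the Main Conjecture. These inputs connect the problem with $L$-values, and we use them in the same way as that paper does. Producing extensions from lattices goes back to Ribet \cite{Rib76}. Lattices with a prescribed irreducible quotient were used by Urban \cite{Urb01} and, at Saito-Kurokawa points, by Skinner and Urban \cite{SU06}. Characteristic zero arguments at such points, based on the generalized matrix algebras of \cite{BC09}, appear in \cite{BB22} and \cite{CH26}, and \cite[Remark 5.6]{BK21} suggests that an argument in characteristic zero might work for the present problem. The use of rings of sequences to study limits of representations is due to Bella\"iche, Chenevier, Khare and Larsen \cite{BCKL05}.

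The theorem is stated in section \ref{Irr} and proved in section \ref{SK}. Section \ref{Yoshida}, which is not needed for that proof, uses the same limit to exclude the remaining splitting type when no prime dividing the tame level is $\pm1$ mod $p$.

\section{Setup}\label{Setup}

Fix an odd prime $p$, an isomorphism $\ov{\bfQ}_p\cong\mathbf{C}$, and a finite extension $E/\bfQ_p$ with valuation ring $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. The $p$-adic cyclotomic character $\epsilon$ has Hodge-Tate weight 1, reduction $\chi$ and Teichm\"uller part $\omega$. Frobenius elements are arithmetic, and $\phi_\beta$ is the unramified character of $D_p$ with $\phi_\beta(\Frob_p)=\beta$.

Let $N$ be square-free and prime to $p$, let $\Sigma$ consist of the primes dividing $Np$, and let $G_\Sigma$ be the Galois group of the largest extension of $\bfQ$ unramified at all primes outside $\Sigma$. We fix a continuous, absolutely irreducible $\rho:G_\Sigma\to\GL_2(\bfF)$ with $\det\rho=\chi$ such that $I_\ell$ fixes a non-zero vector for each $\ell\mid N$. Let $K$ be the quadratic subfield of $\bfQ(\mu_p)$.

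All newforms below have weight 2 and trivial character. For a newform $g$ we normalize $\rho_g$ so that $\det\rho_g=\epsilon$. If $g$ is $p$-ordinary, the space $V$ of $\rho_g$ has a $D_p$-stable line $V^+$ with $V/V^+\cong\phi_\alpha$, where $\alpha$ is the unit root of $g$ at $p$. Let $\bfQ_\infty$ be the cyclotomic $\bfZ_p$-extension, and let $\gamma\in\Gal(\bfQ_\infty/\bfQ)$ be the generator with $\epsilon\omega^{-1}(\gamma)=1+p$. We write $L_p^{\rm an}(g,\omega^i,t)$ for the $p$-adic $L$-function of $g\otimes\omega^i$ \cite{MTT86}. It is a power series in $t$ whose value at $\psi(\gamma)-1$, for $\psi\ne1$ of finite order, interpolates $L(g\otimes\omega^i\psi^{-1},1)$. Up to a non-zero period,
\begin{equation}\label{interp}
L_p^{\rm an}(g,\omega^0,0)=(1-\alpha^{-1})^e L(g,1),\qquad e\in\{1,2\}.
\end{equation}
As in \cite{BK21} we put $L_p(g,2):=L_p^{\rm an}(g,\omega^{-1},p)$.

Here are the two deep results that we quote.

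\begin{thm}[{\cite{KW09}, \cite[Theorem 5.3]{Dia96}}]\label{modularity}
Suppose that $\rho|_{G_K}$ is absolutely irreducible. Let $\tilde\rho:G_\Sigma\to\GL_2(\Oo)$ be a continuous lift of $\rho$ of determinant $\epsilon$ such that $\tilde\rho|_{D_p}$ has an unramified quotient of rank one. Then $\tilde\rho\cong\rho_g$ for a $p$-ordinary newform $g$ of level dividing $N^2p$.
\end{thm}

The cited results give modularity, and the rest follows from local-global compatibility \cite{Car86}, \cite{Sai97}. Indeed, for $\ell\mid N$ the group $\rho(I_\ell)$ is unipotent, so $\tilde\rho(I_\ell)$ is pro-$p$. Thus $\tilde\rho$ is tame at $\ell$ and has conductor exponent at most 2. At $p$ it is ordinary, hence semistable \cite{PR94}, so $g$ is ordinary and $p^2$ does not divide its level.

\begin{thm}[{Kato \cite{Kat04}, in the form \cite[Theorem 5.1.2]{EPW06}}]\label{Kato}
Let $g$ be a $p$-ordinary newform with coefficients in $\Oo$ and $\ov\rho_g\cong\rho$; its level may be divisible by $p$. Let $W$ be the quotient of $V$ by a stable lattice and $W^+$ the image of $V^+$. Let
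\[
\Sel_i\subset H^1(\bfQ_\infty,W\otimes\omega^i)
\]
consist of the classes which are unramified away from $p$ and whose image in the cohomology of $(W/W^+)\otimes\omega^i$ is unramified at $p$. Let $t$ act on $\Sel_i$ as $\gamma-1$. Then the Pontryagin dual of $\Sel_i$ is a finitely generated torsion $\Oo[[t]]$-module, and its characteristic power series divides $L_p^{\rm an}(g,\omega^i,t)$ in $\Oo[[t]][1/p]$.
\end{thm}

\section{Irreducibility}\label{Irr}

\subsection{Main assumptions}\label{assumptions}
Let $\mS$ be an infinite set of integers $k>2$, all congruent to 2 mod $p-1$, which tend $p$-adically to 2 as $k\to\infty$. For $k\in\mS$ let $E_k/E$ be a finite extension, with valuation ring $\Oo_k$ and uniformizer $\varpi_k$. Let $\sigma_k:G_\Sigma\to\GL_4(E_k)$ be a continuous representation such that:
\begin{enumerate}
\item $\sigma_k$ is irreducible;
\item $\ov\sigma_k^{\rm ss}\cong1\oplus\rho\oplus\chi$;
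\item $\sigma_k|_{D_p}$ is crystalline with Hodge-Tate weights $2k-3,k-1,k-2,0$, and
\[
\sigma_k|_{D_p}\cong\bmat\phi_{\beta_k}^{-1}\epsilon^{2k-3}&*&*\\ &Y_k&*\\ &&\phi_{\beta_k}\emat
\]
with $\dim Y_k=2$, $\beta_k\in\Oo_k^\times$ and $\beta_k\not\equiv1\pmod{\varpi_k}$;
\item $\sigma_k|_{I_\ell}$ is unipotent for every $\ell\mid N$ with $\ell\equiv1\pmod p$.
\end{enumerate}
Finally, let $\sigma_2:G_\Sigma\to\GL_4(E)$ be a continuous semi-simple representation whose trace $T$ is the pointwise limit of the $\tr\sigma_k$. Characteristic polynomials converge along with traces, so (2) and (4) hold for $\sigma_2$ as well.

All of these conditions are among the assumptions of \cite[sections 2 and 3.1]{BK21}. The further assumptions made there, such as the existence of a refined family and self-duality, are not needed for Theorem \ref{main}.

\begin{lemma}\label{inertia}
Each $Y_k$ is reducible over $\ov{\bfQ}_p$, and $T|_{I_p}=2\epsilon+2$.
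\end{lemma}

\begin{proof}
By (2) the characters $1$ and $\chi$ occur in $\ov\sigma_k|_{D_p}$. Neither is the reduction of a corner entry in (3), since $\beta_k\not\equiv1$ and $\chi$ is ramified. Hence $\ov Y_k^{\rm ss}=1\oplus\chi$. The twist $Y_k(2-k)$ has the same reduction and is crystalline with weights $0,1$. By Fontaine-Laffaille theory, an absolutely irreducible two-dimensional crystalline representation of $D_p$ with weights $0,1$ has irreducible reduction (\cite{FL82}; see the case $k=2$ of \cite[Th\'eor\`eme 3.2.1]{Ber10}). So $Y_k$ is reducible. A crystalline character of weight $n$ equals $\epsilon^n$ on $I_p$, and therefore
\[
\tr\sigma_k|_{I_p}=\epsilon^{2k-3}+\epsilon^{k-1}+\epsilon^{k-2}+1 .
\]
Now let $k\to\infty$ and note that $\epsilon^{k-2}\to1$.
\end{proof}

\begin{lemma}\label{characters}
If a summand $\tau$ of $\sigma_2$ has reduction $1$, $\chi$ or $\rho$, then $\det\tau$ equals $1$, $\epsilon$ or $\epsilon$ respectively. In the last case $\tr\tau|_{I_p}=\epsilon+1$.
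\end{lemma}

\begin{proof}
By Lemma \ref{inertia} the composition factors of $\sigma_2|_{I_p}$ are $\epsilon,\epsilon,1,1$. Since $\chi|_{I_p}\neq1$, those of $\tau|_{I_p}$ can be read off from the reduction, and in the three cases they are $\{1\}$, $\{\epsilon\}$ and $\{\epsilon,1\}$. So the quotient $\xi$ of $\det\tau$ by its asserted value is residually trivial and unramified at $p$. Let $\ell\mid N$. If $\ell\equiv1\pmod p$, then $\xi(I_\ell)=1$ by (4). Otherwise $\xi(I_\ell)$ is a pro-$p$ quotient of $\bfZ_\ell^\times$ and is again trivial. Thus $\xi$ is unramified at every prime, and $\xi=1$.
\end{proof}

\subsection{Splitting types of $T$}\label{types}
The constituents of $\sigma_2$ over $\ov{\bfQ}_p$ are distinguished by their reductions, so they are defined over $E$. By (2), if $\sigma_2$ is reducible, their dimensions are $(1,2,1)$, $(2,2)$ or $(3,1)$. Following \cite{BK21} we say that $T$ is of \emph{Saito-Kurokawa type} in the first case and of \emph{Yoshida type} in the second.

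\begin{thm}[Berger--Klosin]\label{main}
Let $\rho|_{G_K}$ be absolutely irreducible. Assume that $L(g,1)$ and $L_p(g,2)$ are non-zero whenever $g$ is a $p$-ordinary newform of weight 2 and level dividing $N^2p$ with $a_\ell(g)\equiv\tr\rho(\Frob_\ell)\pmod\varpi$ for all primes $\ell\nmid Np$. Then $T$ is not of Saito-Kurokawa type.
\end{thm}

\section{Ruling out Saito-Kurokawa type}\label{SK}

We first construct the limit representation. Let $H=\ker\rho$ and let $P$ be the maximal pro-$p$ quotient of $H$. The group $P$ is topologically finitely generated, because the number field fixed by $H$ has only finitely many extensions of degree $p$ unramified outside $\Sigma$. By (2), and since $\chi=\det\rho$, the group $H$ acts unipotently on the reduction of any stable lattice in $\sigma_k$. Hence every $\sigma_k|_H$ factors through $P$.

Let $A$ be the Banach $E$-algebra of bounded sequences $(a_k)_{k\in\mS}$ with $a_k\in E_k$. Choose a maximal ideal containing the sequences that tend to zero, and denote the quotient map by
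\[
\Lim:A\longrightarrow E_\infty .
\]
Maximal ideals of a Banach algebra are closed, so the field $E_\infty$ is a Banach $E$-algebra. The homomorphism $\Lim$ is bounded, and it takes the usual value on a sequence converging to an element of $E$.

\begin{prop}\label{limit}
There are a linear action of $G_\Sigma$ on $U=E_\infty^4$ and a vector $v\in U$ such that:
\begin{itemize}
\item[(a)] the matrix coefficients of $U$ are bounded, and $H$ acts through $P$;
\item[(b)] $U^{\rm ss}\cong\sigma_2\otimes E_\infty$;
\item[(c)] $D_p$ acts on $v$ by a character $\mu$ with $\mu|_{I_p}=\epsilon|_{I_p}$ and $\mu\neq\epsilon|_{D_p}$;
\item[(d)] $v$ generates $U$.
\end{itemize}
\end{prop}

\begin{proof}
Let $v_k\neq0$ be a vector on which $D_p$ acts by $\mu_k=\phi_{\beta_k}^{-1}\epsilon^{2k-3}$, and let $\Lambda_k$ be the $\Oo_k$-span of its $G_\Sigma$-orbit. This is a stable lattice, because $G_\Sigma$ is compact and $\sigma_k$ is irreducible. Identify $\Lambda_k$ with $\Oo_k^4$. Applying $\Lim$ entry by entry, let $s\in G_\Sigma$ act on $U$ by $\Lim\sigma_k(s)$, and put $v=\Lim v_k$. Then (a) is clear. The trace of $U$ is $T$, which gives (b).

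The group $D_p$ acts on $v$ by $\mu=\Lim\mu_k$, and this equals $\epsilon$ on $I_p$. Take a Frobenius element $d\in D_p$ with $\epsilon(d)=1$. Each $\mu_k(d)-1=\beta_k^{-1}-1$ lies in $\Oo_k^\times$, so these elements form a unit of $A$. Hence $\mu(d)\neq1$, which proves (c).

For (d), note that $H$ acts on $\Lambda_k/\varpi_k\Lambda_k$ through a unitriangular group of $4\times4$ matrices in characteristic $p$. Such a group is an extension of one elementary abelian $p$-group by another. So the second Frattini subgroup $\Phi(\Phi(P))$, which is open in $P$, acts trivially for every $k$. Let $s_1,\dots,s_r\in G_\Sigma$ represent the cosets of its preimage in $H$. By Nakayama's lemma $s_1v_k,\dots,s_rv_k$ span $\Oo_k^4$ for every $k$. Write each standard basis vector as an $\Oo_k$-linear combination of them and apply $\Lim$. This shows that $s_1v,\dots,s_rv$ span $U$.
\end{proof}

\begin{prop}\label{extension}
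Suppose that $T$ is of Saito-Kurokawa type, and let $V$ be the space of the two-dimensional constituent $\tilde\rho$ of $\sigma_2$. Then $V$ has a $D_p$-stable line $V^+$ such that $V/V^+$ is unramified and non-trivial. Moreover, for some $j\in\{0,1\}$ there is a non-split extension of continuous $G_\Sigma$-representations
\[
0\to E(1-j)\to M\to V\to0
\]
in which $V^+$ lifts to a $D_p$-stable line.
\end{prop}

\begin{proof}
By Lemma \ref{characters} the composition factors of $U$ are $1$, $\epsilon$ and $V\otimes E_\infty$. By (c), any equivariant map from $U$ to $1$ or $\epsilon$ kills $v$, and so is zero by (d). Every composition series of $U$ therefore has $V\otimes E_\infty$ at the top. Dividing $U$ by the bottom term we get an extension
\[
0\to E_\infty(1-j)\to M_\infty\to V\otimes E_\infty\to0,\qquad j\in\{0,1\},
\]
generated by the image of $v$, which we still call $v$.

Let $\bar v\neq0$ be the image of $v$ in $V\otimes E_\infty$. Take $s\in I_p$ with $\epsilon(s)\neq1$. By Lemma \ref{characters} the $\epsilon(s)$-eigenspace of $\tilde\rho(s)$ is a line $V^+\subset V$, and by (c) we can rescale $v$ so that $\bar v\in V^+$. So $D_p$ acts on $V^+$ by $\mu$. It acts on $V/V^+$ by $\epsilon\mu^{-1}$, which is unramified and non-trivial by (c).

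It remains to descend from $E_\infty$ to $E$. Choose $s_0\in G_\Sigma$ such that $\bar v,s_0\bar v$ is a basis of $V$, and let $w$ span $E_\infty(1-j)$. In the basis $w,v,s_0v$ the action on $M_\infty$ is
\[
\bmat\epsilon^{1-j}&b\\0&\tilde\rho\emat,\qquad b=(b_1,b_2):G_\Sigma\to E_\infty^2,
\]
where $\tilde\rho$ has entries in $E$. The function $b_1$ vanishes on $D_p$ and at $s_0$. It does not vanish identically, since $v$ generates $M_\infty$. Continuous linear forms separate the points of a Banach space over $E$ (Hahn-Banach, \cite[\S9]{Sch02}), so there is such a form $\pi:E_\infty\to E$ with $\pi\circ b_1\neq0$. The relation $b(ss')=\epsilon^{1-j}(s)b(s')+b(s)\tilde\rho(s')$ is $E$-linear in $b$. Replacing $b$ by $\pi\circ b$ thus defines an extension $M$ of $V$ by $E(1-j)$.

The second basis vector $v'$ of $M$ lifts $\bar v$, and $D_p$ acts on it by $\mu$. It generates $M$, because $s_0v'$ is the third basis vector and some $sv'$ has non-zero first coordinate. As before, $M$ then has no quotient $E(1-j)$, so it is non-split.

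Finally, by (a) the action on $M$ is bounded, hence preserves a lattice, and $H$ acts through $P$. By a theorem of Serre, every homomorphism from a topologically finitely generated pro-$p$ group to a profinite group is continuous \cite[Corollary 1.21]{DDMS99}. So the action is continuous on the open subgroup $H$, and hence on $G_\Sigma$.
\end{proof}

The next lemma is the standard descent from Theorem \ref{Kato}; compare \cite[Proposition 5.10]{BK21}.

\begin{lemma}\label{Selmer}
Let $g$ be as in Theorem \ref{Kato}, unramified outside $\Sigma$, with $\alpha\neq1$ and $L(g,1)L_p(g,2)\neq0$. Then for $j=0,1$ the map
\[
H^1(G_\Sigma,V(-j))\to H^1(I_p,(V/V^+)(-j))
\]
is injective.
\end{lemma}

\begin{proof}
Let $c$ be in the kernel. For $\ell\mid N$ the restriction of $c$ to $I_\ell$ is a Frobenius-invariant element of $H^1(I_\ell,V(-j))=V_{I_\ell}(-j-1)$. The eigenvalues of $\Frob_\ell$ on the coinvariants $V_{I_\ell}$ are the inverse roots of the Euler factor of $g$ at $\ell$. They have absolute value at most $\sqrt\ell$, so none equals $\ell^{j+1}$. Hence $c$ is unramified at $\ell$, and the composite
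\[
H^1(G_\Sigma,V(-j))\to H^1(G_\Sigma,W(-j))\to H^1(\bfQ_\infty,W\otimes\omega^{-j})
\]
sends the line $Ec$ into the subgroup of $\Sel_{-j}$ on which $\gamma=(1+p)^j$, that is, $t=jp$. By \eqref{interp} and our hypotheses $L_p^{\rm an}(g,\omega^{-j},jp)\neq0$, so this subgroup is finite by Theorem \ref{Kato}. As $Ec$ is divisible, it maps to zero.

The second arrow is injective, since the absolutely irreducible $\rho$ has no invariants over an abelian extension of $\bfQ$. The kernel of the first arrow comes from the cohomology of a lattice, so it is a finitely generated $\Oo$-module and contains no line. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T$ is of Saito-Kurokawa type, and take $V$, $V^+$, $j$ and $M$ from Proposition \ref{extension}. By Lemma \ref{characters} and Theorem \ref{modularity}, $\tilde\rho\cong\rho_g$ for one of the newforms $g$ in the statement. We have $\alpha\neq1$ because $V/V^+$ is non-trivial.

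The determinant pairing identifies $\Hom(V,E(1-j))$ with $V(-j)$, and it identifies restriction to $V^+$ with projection to $(V/V^+)(-j)$. So $M$ defines a non-zero class in $H^1(G_\Sigma,V(-j))$. Since $V^+$ lifts to a $D_p$-stable line of $M$, this class dies in $H^1(D_p,(V/V^+)(-j))$. This contradicts Lemma \ref{Selmer}.
\end{proof}

\section{Ruling out Yoshida type}\label{Yoshida}

We keep the assumptions of section \ref{assumptions}. Cases (I) and (II) of \cite[Proposition 6.1]{BK21} prove the next statement when $\sigma_2$ is Borel-ordinary or crystalline. We use the same class group argument, but Lemma \ref{inertia} makes the extra hypothesis unnecessary. Case (III) of that proposition, on classical paramodular forms, is a separate automorphic result which we do not revisit.

\begin{prop}\label{Y}
If no prime $\ell\mid N$ is congruent to $\pm1$ mod $p$, then $T$ is not of Yoshida type.
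\end{prop}

\begin{proof}
For an unramified character $\phi$ one has $H^1_f(\bfQ_p,\phi\epsilon^{-1})=0$ \cite[Corollary 3.8.4]{BlK90}. So the reducible crystalline representation $Y_k$ has a stable line of weight $k-1$, and $\sigma_k|_{I_p}$ is upper-triangular with diagonal $(\epsilon^{2k-3},\epsilon^{k-1},\epsilon^{k-2},1)$. For $s,u\in I_p$ the element
\[
(s-\epsilon(s)^{2k-3})(u-\epsilon(u)^{k-1})(s-\epsilon(s)^{k-2})(s-1)
\]
therefore kills $\sigma_k$. Applying $\Lim$, we see that
\begin{equation}\label{identity}
(s-\epsilon(s))(u-\epsilon(u))(s-1)^2
\end{equation}
kills $U$, and hence $\sigma_2$.

If $T$ is of Yoshida type, then $\sigma_2$ has an irreducible summand with semi-simplified reduction $1\oplus\chi$. By \cite[Proposition 2.1]{Rib76} this summand has a lattice with non-split reduction $\left[\begin{smallmatrix}1&a\\0&\chi\end{smallmatrix}\right]$. Fix $s\in I_p$ with $\chi(s)\neq1$ and choose the basis $e_1,e_2$ of the reduction so that $a(s)=0$. Then \eqref{identity} sends $e_2$ to $(1-\chi(s))^3a(u)e_1$, so $a$ vanishes on $I_p$.

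The non-zero class of $a\chi^{-1}$ in $H^1(G_\Sigma,\bfF(-1))$ is also unramified at each $\ell\mid N$, because $\Frob_\ell$ has no invariants on $H^1(I_\ell,\bfF(-1))=\bfF(-2)$. So the $\chi^{-1}$-part of the $p$-class group of $\bfQ(\mu_p)$ is non-zero. For $p\geq5$ this contradicts Herbrand's theorem \cite[Theorem 6.17]{Was97}, since $B_2=1/6$. For $p=3$ the class group is trivial.
\end{proof}

\begin{cor}
Assume the hypotheses of Theorem \ref{main} and Proposition \ref{Y}, and that $\sigma_k^\vee\cong\sigma_k(3-2k)$ for all $k\in\mS$. Then $\sigma_2$ is irreducible.
\end{cor}

\begin{proof}
Only the type $(3,1)$ is left to exclude. By Lemma \ref{characters} its one-dimensional constituent would be $1$ or $\epsilon$. But $\sigma_2^\vee(1)\cong\sigma_2$, so if one of these two characters occurs in $\sigma_2$, then so does the other.
\end{proof}

\end{document}
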